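\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short existence proof for the SKT system]{A short existence proof for the \\
Shigesada--Kawasaki--Teramoto system \\ beyond detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Chen, J\"ungel, and Wang on global weak
solutions to the $n$-species Shigesada--Kawasaki--Teramoto system without detailed
balance. The Laplacian is replaced by a difference quotient of the Neumann heat
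semigroup, which turns the system into an ordinary differential equation. By the
inequality of arithmetic and geometric means, this equation dissipates the
logarithmic entropy under the same condition as the original system. Neither the
entropy nor the nonlinearity is regularized, and only one limit is needed. The proof
works in all space dimensions. If the linear diffusion coefficients are positive, it
also yields exponential convergence to the constant steady state.
\end{abstract}

\maketitle


\section{Introduction}

Shigesada, Kawasaki, and Teramoto (SKT) proposed in \cite{SKT79} a model for two
competing populations whose individuals disperse faster where the habitat is crowded.
For $n$ species and in the absence of reactions, the densities $u=(u_1,\ldots,u_n)$
solve
\begin{equation}\label{1.eq}
  \pa_t u_i = \Delta F_i(u), \quad F_i(u) = u_ip_i(u), \quad
  p_i(u) = a_{i0} + \sum_{j=1}^n a_{ij}u_j,
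\end{equation}
in a bounded domain $\Omega\subset\R^d$ for $t>0$, together with
\begin{equation}\label{1.bic}
  u_i(0)=u_i^0\quad\mbox{in }\Omega, \quad
  \na F_i(u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\ t>0,\ i=1,\ldots,n.
\end{equation}
In divergence form, \eqref{1.eq} reads $\pa_t u=\diver(A(u)\na u)$ with
$A_{ij}(u)=\delta_{ij}p_i(u)+a_{ij}u_i$. The quadratic form of $A(u)$ has no sign in
general, so gradient bounds are usually obtained from an entropy.

The Boltzmann entropy leads to global weak solutions for two species
\cite{ChJu04,ChJu06}. It does so for $n$ species if the detailed-balance condition
$\pi_ia_{ij}=\pi_ja_{ji}$ holds for some $\pi_i>0$, or if self-diffusion outweighs
the asymmetry of $(a_{ij})$ \cite{CDJ18}. Further conditions on the coefficients are
studied in \cite{CLLW24,DuHu26}. Chen, J\"ungel, and Wang \cite{CJW23} discovered
that the logarithmic entropy density
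\begin{equation}\label{1.h}
  h(u) = \sum_{i=1}^n\pi_i(u_i-\log u_i)
\end{equation}
yields an $L^2$ bound for $\na\sqrt{u_i}$ whenever
\begin{equation}\label{1.kappa}
  \kappa := \min_{i=1,\ldots,n}\bigg(8\pi_ia_{ii}-\sum_{j\neq i}\pi_ja_{ji}\bigg)>0,
\end{equation}
and they proved global existence under this condition for $d\le 3$.

The formal estimate is short. Most of the work in \cite{CJW23} goes into an
approximation that respects it. Because $h'$ does not map onto $\R^n$, the entropy is
perturbed, and this forces a perturbation of the diffusion matrix. The equations are
then discretized in time, regularized in the entropy variables, and solved by the
fixed-point result of \cite{Jue15}. The three parameters are removed in two limits,
using a duality estimate and a discrete Aubin--Lions lemma. The alternative
time-discrete scheme of \cite{DLMT15,LeMo17} requires a proof that $F$ is a
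homeomorphism of $[0,\infty)^n$.

Our aim is to prove the theorem of \cite{CJW23} without these tools. We leave $h$ and
$F$ as they are and change only the Laplacian. With the Neumann heat semigroup
$(P_s)_{s\ge0}$, we solve
\begin{equation}\label{1.ode}
  \pa_t u_i = \Delta_\eps F_i(u), \quad\mbox{where }
  \Delta_\eps := \frac{P_\eps-I}{\eps}.
\end{equation}
This is an ordinary differential equation in $L^\infty(\Omega;\R^n)$. Since $P_\eps$
has a symmetric nonnegative kernel, the entropy estimate reduces to the two-point
inequality
\begin{equation}\label{1.two}
  (F(u)-F(v))\cdot(h'(u)-h'(v)) \ge \kappa\sum_{i=1}^n(\sqrt{u_i}-\sqrt{v_i})^2,
\end{equation}
which turns out to hold with exactly the constant \eqref{1.kappa}. Since
$\Delta_\eps$ has the same eigenfunctions as the Neumann Laplacian, the duality
estimate and the compactness follow from Parseval's identity.

Approximating \eqref{1.eq} by equations of jump type is not a new idea. A spatial
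discretization is used in \cite{DDD19} under detailed balance. Closest to our approach
is the work of Galiano and Velasco \cite{GaVe19,GaVe21}, who treat two species by
means of rescaled convolution kernels, the Boltzmann entropy, and an $L^3$ duality
bound. They obtain bounded nonlocal solutions by a compactness argument for $BV$ data,
and their local limit relies on a dual problem and on the compactness theorem of
Bourgain, Brezis, and Mironescu. The argument below needs none of these three steps.
Two-point inequalities for power-type entropies and symmetric $(a_{ij})$ are derived
in \cite{HJP26}. The operator $\Delta_\eps$ itself is classical in the theory of
semigroups and Dirichlet forms \cite{FOT11}. What appears to be new is inequality
\eqref{1.two} and its combination with this operator.

Our hypotheses are those of \cite{CJW23}, except that the dimension is arbitrary:
\begin{itemize}
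\item[(A1)] Domain: $\Omega\subset\R^d$, $d\ge1$, is a bounded domain of class $C^2$.
\item[(A2)] Initial datum: $u_i^0\in L^1(\Omega)$ and $u_i^0>0$ a.e.\ for all $i$,
and $\int_\Omega h(u^0)dx<\infty$. If $d\ge2$, then also $u_i^0\in L^2(\Omega)$.
\item[(A3)] Coefficients: All $a_{i0}$ and $a_{ij}$ are nonnegative, and
\eqref{1.kappa} holds for some weights $\pi_1,\ldots,\pi_n>0$.
\end{itemize}
In particular, $a_{ii}>0$, whereas $a_{i0}$ may be zero.

\subsection*{Notation}

We write $Q_T=\Omega\times(0,T)$, $(f,g)=\int_\Omega fg\,dx$, and $\|\cdot\|_p$ for
the norm of $L^p(\Omega)$. The mean value of $u^0$ over $\Omega$ is
$\bar u=(\bar u_1,\ldots,\bar u_n)$. Test functions are taken from
$$
  V = W_\nu^{2,4}(\Omega)
  = \big\{\phi\in W^{2,4}(\Omega):\na\phi\cdot\nu=0\mbox{ on }\pa\Omega\big\},
$$
and $\langle\cdot,\cdot\rangle$ is the pairing between $V'$ and $V$.

\begin{theorem}[Global existence]\label{thm.ex}
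Under Assumptions (A1)--(A3), there is a function $u:\Omega\times(0,\infty)\to\R^n$
such that $u_i(t)>0$ a.e.\ in $\Omega$ and
$\int_\Omega h(u(t))dx\le\int_\Omega h(u^0)dx$ for $t>0$, and such that for all $T>0$
and $i=1,\ldots,n$,
\begin{align*}
  & u_i\in L^\infty(0,T;L^1(\Omega))\cap L^3(Q_T), \quad
  \sqrt{u_i}\in L^2(0,T;H^1(\Omega)), \\
  & \pa_tu_i\in L^{3/2}(0,T;V'), \quad u_i(0)=u_i^0\mbox{ in }V',
\end{align*}
and
\begin{equation}\label{1.weak}
  \int_0^T\langle\pa_tu_i,\phi\rangle dt
  = \int_0^T\int_\Omega u_ip_i(u)\Delta\phi\,dxdt
  \quad\mbox{for all }\phi\in L^3(0,T;V).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{CJW23}, where $d\le3$, $\pa_tu_i\in L^{4/3}(0,T;V')$,
and $\phi\in L^4(0,T;V)$. As in that paper, the assertions on $u(t)$ are derived for
a.e.\ $t$. They hold for every $t$ once $u$ is redefined on a null set of times. The
initial value is the trace in $W^{1,3/2}(0,T;V')$.

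Apart from basic functional analysis, the proof uses only the Picard--Lindel\"of
theorem and the textbook facts on the linear heat equation stated in Proposition
\ref{prop.heat}. The $L^3$ bound is an instance of the duality method of Pierre and
Schmitt \cite{PiSc97}, which was applied to cross-diffusion systems in, e.g.,
\cite{CJW23,DLM14,GaVe21}. For the strong convergence, we pass to the limit in a
product and then use monotonicity. This is a known device, see
\cite[Lemma 5.1]{Lio98} and \cite{Mou16}, and we prove the case that we need.

\begin{theorem}[Large-time behavior]\label{thm.time}
Suppose, in addition to (A1)--(A3), that $a_{i0}>0$ for all $i$. Then there are
constants $C$, $\mu>0$ such that the solution constructed in the proof of Theorem
\ref{thm.ex} satisfies
$$
  \|u_i(t)-\bar u_i\|_{1}\le Ce^{-\mu t}\quad\mbox{for }t>0,\ i=1,\ldots,n.
$$
\end{theorem}

In \cite[Theorem 2]{CJW23}, convergence is shown for $d=1$ and without a rate. Both
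results concern the solution produced by the respective construction, and no
uniqueness is claimed. We follow the usual relative entropy method; see \cite{GeJu26}
for recent results with Boltzmann and power-type entropies. The method is applied to
\eqref{1.ode}, whose solutions are bounded and bounded away from zero, so the
logarithm causes no difficulty.

Section \ref{sec.aux} contains the two-point inequality and the properties of
$\Delta_\eps$. Theorems \ref{thm.ex} and \ref{thm.time} are proved in Sections
\ref{sec.ex} and \ref{sec.time}, and Appendix \ref{sec.app} records what we use about
the heat semigroup. Since \eqref{1.eq} is invariant under the scaling
$(x,t)\mapsto(\ell x,\ell^2t)$, we assume from now on that
$\operatorname{meas}(\Omega)=1$.


\section{Positivity of the nonlocal entropy production}\label{sec.aux}

The following lemma is the finite-difference counterpart of the lower bound for
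$h''(u)A(u)$ in \cite[Section 2]{CJW23}.

\begin{lemma}[Two-point inequality]\label{lem.two}
For all $u$, $v\in(0,\infty)^n$,
$$
  \sum_{i=1}^n\pi_i(F_i(u)-F_i(v))\bigg(\frac{1}{v_i}-\frac{1}{u_i}\bigg)
  \ge \sum_{i=1}^n\Big(\kappa(\sqrt{u_i}-\sqrt{v_i})^2
  + \pi_ia_{i0}(\log u_i-\log v_i)^2\Big).
$$
\end{lemma}

\begin{proof}
We treat the monomials of $F_i$ separately. The inequality of arithmetic and geometric
means gives
\begin{align*}
  (u_iu_j-v_iv_j)\bigg(\frac{1}{v_i}-\frac{1}{u_i}\bigg)
  &= \frac{u_i}{v_i}u_j+\frac{v_i}{u_i}v_j-u_j-v_j
  \ge -(\sqrt{u_j}-\sqrt{v_j})^2, \\
  (u_i^2-v_i^2)\bigg(\frac{1}{v_i}-\frac{1}{u_i}\bigg)
  &= \frac{(u_i+v_i)(\sqrt{u_i}+\sqrt{v_i})^2}{u_iv_i}(\sqrt{u_i}-\sqrt{v_i})^2
  \ge 8(\sqrt{u_i}-\sqrt{v_i})^2,
\end{align*}
and $e^s+e^{-s}-2\ge s^2$ gives
$$
  (u_i-v_i)\bigg(\frac{1}{v_i}-\frac{1}{u_i}\bigg)
  = \frac{u_i}{v_i}+\frac{v_i}{u_i}-2 \ge (\log u_i-\log v_i)^2.
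$$
We multiply these inequalities by $\pi_ia_{ij}$ (for $j\neq i$), $\pi_ia_{ii}$, and
$\pi_ia_{i0}$, respectively, and add them. The total coefficient of
$(\sqrt{u_i}-\sqrt{v_i})^2$ is $8\pi_ia_{ii}-\sum_{j\neq i}\pi_ja_{ji}\ge\kappa$.
\end{proof}

Next, we note three properties of $\Delta_\eps=(P_\eps-I)/\eps$. Let $K_\eps$ be the
heat kernel and $(\lambda_k,e_k)_{k\ge0}$ the Neumann eigenpairs from Proposition
\ref{prop.heat}.

First, $K_\eps$ is symmetric and $\int_\Omega K_\eps(x,y)dy=1$. Therefore, for $f$,
$g\in L^2(\Omega)$,
\begin{equation}\label{2.form}
  \E_\eps(f,g) := -(\Delta_\eps f,g) = \frac{1}{2\eps}\int_\Omega\int_\Omega
  K_\eps(x,y)(f(x)-f(y))(g(x)-g(y))dxdy.
\end{equation}
We abbreviate $\E_\eps(f)=\E_\eps(f,f)$.

Second, $-\Delta_\eps e_k=\lambda_k^\eps e_k$, where
$\lambda_k^\eps=(1-e^{-\eps\lambda_k})/\eps$ is nondecreasing in $k$ and satisfies
\begin{equation}\label{2.lambda}
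  e^{-\eps\lambda_k}\lambda_k\le\lambda_k^\eps\le\lambda_k.
\end{equation}
In particular, $\lambda_k^\eps\to\lambda_k$ as $\eps\to0$. If $\Pi_N$ denotes the
orthogonal projection onto the span of $e_0,\ldots,e_{N-1}$, then
\begin{equation}\label{2.gap}
  \E_\eps(f) = \sum_{k\ge1}\lambda_k^\eps(f,e_k)^2
  \ge \lambda_N^\eps\|f-\Pi_Nf\|_2^2\quad\mbox{for all }N\ge1.
\end{equation}

Third, for $\phi\in V$,
\begin{equation}\label{2.cons}
  \Delta_\eps\phi = \frac1\eps\int_0^\eps P_s\Delta\phi\,ds\to\Delta\phi
  \quad\mbox{in }L^4(\Omega)\mbox{ as }\eps\to0.
\end{equation}
Indeed, $(\Delta\phi,e_k)=-\lambda_k(\phi,e_k)$ by Green's formula, so both sides of
the identity have the coefficients $-\lambda_k^\eps(\phi,e_k)$. The limit follows from
the strong continuity of $(P_s)$.


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

For $0<\eps<1$, we consider the problem
\begin{equation}\label{3.ode}
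  \pa_tu_i^\eps=\Delta_\eps F_i(u^\eps), \quad
  u_i^\eps(0)=(1-\eps)P_\eps u_i^0+\eps\bar u_i, \quad i=1,\ldots,n.
\end{equation}
The function $u_i^\eps(0)$ is bounded, is at least $\eps\bar u_i>0$, and has integral
$\bar u_i$. As $\eps\to0$, it converges to $u_i^0$ in $L^1(\Omega)$, and in
$L^2(\Omega)$ if $d\ge2$. Jensen's inequality gives
$h(u^\eps(0))\le(1-\eps)P_\eps h(u^0)+\eps\int_\Omega h(u^0)dx$, and hence
\begin{equation}\label{3.h0}
  \int_\Omega h(u^\eps(0))dx\le\int_\Omega h(u^0)dx.
\end{equation}

{\em Step 1: Solution of the approximate problem.}
The right-hand side of \eqref{3.ode} is Lipschitz continuous on bounded subsets of
$L^\infty(\Omega;\R^n)$. Let $U$ be the open subset of this space consisting of the
functions whose components have positive essential infimum. The Picard--Lindel\"of
theorem provides a maximal solution $u^\eps\in C^1([0,T^*);U)$. Choosing $g=1$ in
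\eqref{2.form} shows that mass is conserved. As $p_i$ is affine, we have
\begin{equation}\label{3.mass}
  \int_\Omega u_i^\eps(t)dx=\bar u_i, \quad \int_\Omega p_i(u^\eps(t))dx=p_i(\bar u).
\end{equation}
Since $K_\eps$ is nonnegative and bounded, the equation
$\eps\pa_tu_i^\eps=P_\eps(u_i^\eps p_i(u^\eps))-u_i^\eps p_i(u^\eps)$ implies that
$$
  -\|p_i(u^\eps)\|_\infty\,u_i^\eps \le \eps\pa_tu_i^\eps
  \le \|K_\eps\|_{L^\infty(\Omega\times\Omega)}\,p_i(\bar u)\|u_i^\eps\|_\infty.
$$
Suppose that $T^*<\infty$. By the second inequality and Gronwall's lemma, $u^\eps$ is
bounded in $L^\infty(\Omega;\R^n)$ on $[0,T^*)$, and then so is $\pa_tu^\eps$. If $M$
is a bound for $\|p_i(u^\eps)\|_\infty$, the first inequality yields
$u_i^\eps(t)\ge\eps\bar u_ie^{-MT^*/\eps}$. Thus $u^\eps(t)$ has a limit in $U$ as
$t\to T^*$, which contradicts maximality. Hence $T^*=\infty$.

{\em Step 2: Bounds uniform in $\eps$.}

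\begin{lemma}[Entropy inequality]\label{lem.ei}
For all $t\ge0$,
$$
  \frac{d}{dt}\int_\Omega h(u^\eps)dx
  + \sum_{i=1}^n\Big(\kappa\,\E_\eps\big(\sqrt{u_i^\eps}\big)
  + \pi_ia_{i0}\,\E_\eps(\log u_i^\eps)\Big)\le0.
$$
\end{lemma}

\begin{proof}
Since $u^\eps\in C^1([0,\infty);U)$, the chain rule applies and gives
$$
  \frac{d}{dt}\int_\Omega h(u^\eps)dx
  = -\sum_{i=1}^n\pi_i\,\E_\eps\bigg(F_i(u^\eps),1-\frac{1}{u_i^\eps}\bigg).
$$
We insert \eqref{2.form} and apply Lemma \ref{lem.two} to the vectors $u^\eps(x,t)$
and $u^\eps(y,t)$.
\end{proof}

Because of $h\ge0$ and \eqref{3.h0}, an integration in time shows that for all $t>0$,
\begin{equation}\label{3.ent}
  \int_\Omega h(u^\eps(t))dx\le\int_\Omega h(u^0)dx, \quad
  \int_0^\infty\E_\eps\big(\sqrt{u_i^\eps}\big)ds
  \le C_0:=\frac1\kappa\int_\Omega h(u^0)dx.
\end{equation}

\begin{lemma}[Duality estimate]\label{lem.L3}
For every $T>0$, the family $(u_i^\eps)_{0<\eps<1}$ is bounded in $L^3(Q_T)$.
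\end{lemma}

\begin{proof}
Let $G(t)=\sum_{k\ge1}(u_i^\eps(t),e_k)^2/\lambda_k^\eps$. This is a bounded quadratic
form on $L^2(\Omega)$ evaluated at $u_i^\eps(t)$, so $G$ is continuously
differentiable. By \eqref{3.ode},
\begin{equation}\label{3.coeff}
  \frac{d}{dt}(u_i^\eps,e_k)=-\lambda_k^\eps(F_i(u^\eps),e_k).
\end{equation}
Parseval's identity, the inequality $2z(z-\bar u_i)\ge z^2-\bar u_i^2$, and
\eqref{3.mass} lead to
\begin{align*}
  G' &= -2\int_\Omega p_i(u^\eps)u_i^\eps(u_i^\eps-\bar u_i)dx
  \le -\int_\Omega p_i(u^\eps)\big((u_i^\eps)^2-\bar u_i^2\big)dx \\
  &\le -a_{ii}\|u_i^\eps\|_3^3+\bar u_i^2p_i(\bar u).
\end{align*}
Hence $a_{ii}\|u_i^\eps\|_{L^3(Q_T)}^3\le G(0)+T\bar u_i^2p_i(\bar u)$. For $k\ge1$,
we have $(u_i^\eps(0),e_k)=(1-\eps)e^{-\eps\lambda_k}(u_i^0,e_k)$, so that
\eqref{2.lambda} yields
$$
  G(0)\le\sum_{k\ge1}\frac{(u_i^0,e_k)^2}{\lambda_k}.
$$
If $d\ge2$, this sum is at most $\|u_i^0\|_2^2/\lambda_1$. If $d=1$, we may take
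$\Omega=(0,1)$, $e_k(x)=\sqrt2\cos(k\pi x)$, and $\lambda_k=(k\pi)^2$. The sum is then
finite because $(u_i^0,e_k)^2\le2\|u_i^0\|_1^2$.
\end{proof}

{\em Step 3: Strong convergence.}
By Lemma \ref{lem.L3} and a diagonal argument, there is a sequence $\eps\to0$ along
which $u_i^\eps\rightharpoonup u_i\ge0$ weakly in $L^3(Q_T)$ for all $T$ and $i$. Fix
$T$ and $i$. Since $F_i(u^\eps)$ is bounded in $L^{3/2}(Q_T)$ and
$e_k\in L^\infty(\Omega)$, it follows from \eqref{3.coeff} and \eqref{2.lambda} that
each coefficient $(u_i^\eps,e_k)$ is bounded in $W^{1,3/2}(0,T)$. By the
Arzel\`a--Ascoli theorem, it converges uniformly to its weak limit $(u_i,e_k)$.
Therefore, $\Pi_N(u_i^\eps-u_i)\to0$ in $L^2(Q_T)$ for every $N$.

We split
\begin{align*}
  \int_0^T\big(u_i^\eps-u_i,\sqrt{u_i^\eps}\big)dt
  &= \int_0^T\big(\Pi_N(u_i^\eps-u_i),\sqrt{u_i^\eps}\big)dt \\
  &\phantom{xx}{}+ \int_0^T\big(u_i^\eps-u_i,(I-\Pi_N)\sqrt{u_i^\eps}\big)dt.
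\end{align*}
The first term on the right tends to zero as $\eps\to0$, since $\sqrt{u_i^\eps}$ is
bounded in $L^2(Q_T)$. By \eqref{2.gap} and \eqref{3.ent}, the modulus of the second
term is at most $\|u_i^\eps-u_i\|_{L^2(Q_T)}(C_0/\lambda_N^\eps)^{1/2}$, and the first
factor is bounded by Lemma \ref{lem.L3}. Letting $\eps\to0$ and then $N\to\infty$, we
see that the left-hand side tends to zero. Moreover,
$\int_0^T(u_i^\eps-u_i,\sqrt{u_i})dt\to0$ by weak convergence. Consequently,
\begin{equation}\label{3.strong}
  \int_{Q_T}\big|\sqrt{u_i^\eps}-\sqrt{u_i}\big|^3dxdt
  \le \int_{Q_T}(u_i^\eps-u_i)\big(\sqrt{u_i^\eps}-\sqrt{u_i}\big)dxdt\to0.
\end{equation}
Thus $u_i^\eps\to u_i$ in $L^{3/2}(Q_T)$ and, by interpolation with Lemma
\ref{lem.L3}, in $L^{8/3}(Q_T)$. As $F_i$ is quadratic,
\begin{equation}\label{3.F}
  F_i(u^\eps)\to F_i(u)\quad\mbox{strongly in }L^{4/3}(Q_T).
\end{equation}
Passing to a further subsequence, we find a null set $Z\subset(0,\infty)$ such that
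\begin{equation}\label{3.slice}
  u^\eps(t)\to u(t)\quad\mbox{in }L^2(\Omega;\R^n)\mbox{ and a.e.\ in }\Omega
  \quad\mbox{for all }t\in(0,\infty)\setminus Z.
\end{equation}
For $t\in Z$, we set $u(t)=\bar u$.

{\em Step 4: Limit $\eps\to0$.}
Let $t\in(0,\infty)\setminus Z$. Then $\|u_i(t)\|_1=\bar u_i$ by \eqref{3.mass}. We
extend $h$ by $+\infty$ to the boundary of $[0,\infty)^n$. Fatou's lemma and
\eqref{3.ent} give $\int_\Omega h(u(t))dx\le\int_\Omega h(u^0)dx$, which forces
$u_i(t)>0$ a.e.\ in $\Omega$. The same assertions hold for $t\in Z$, by Jensen's
inequality. Next, \eqref{3.strong}, \eqref{2.gap}, and \eqref{3.ent} imply for every
$N$ that
$$
  \sum_{k=1}^N\lambda_k\int_0^T(\sqrt{u_i},e_k)^2dt
  = \lim_{\eps\to0}\sum_{k=1}^N\lambda_k^\eps\int_0^T\big(\sqrt{u_i^\eps},e_k\big)^2dt
  \le C_0.
$$
By Proposition \ref{prop.heat}(i), this shows that
$\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$.

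It remains to identify the equation. For $\phi\in V$, the symmetry of $\Delta_\eps$
gives
$$
  (u_i^\eps(t),\phi)=(u_i^\eps(0),\phi)+\int_0^t(F_i(u^\eps),\Delta_\eps\phi)ds.
$$
We pass to the limit using \eqref{3.slice}, \eqref{3.F}, \eqref{2.cons}, and the
convergence of the initial data (note that $V\hookrightarrow L^\infty(\Omega)$ if
$d=1$). The result is
$$
  u_i(t)=u_i^0+\int_0^tg_i(s)ds\quad\mbox{in }V'\mbox{ for }t\notin Z,
  \quad\mbox{where }\langle g_i(s),\phi\rangle:=(F_i(u(s)),\Delta\phi).
$$
Since $F_i(u)\in L^{3/2}(Q_T)$, we have $g_i\in L^{3/2}(0,T;V')$. Hence
$u_i\in W^{1,3/2}(0,T;V')$ with $u_i(0)=u_i^0$ and $\pa_tu_i=g_i$. The last identity
is \eqref{1.weak}, and Theorem \ref{thm.ex} is proved. \qed


\section{Large-time behavior}\label{sec.time}

For a function $f$ on $\Omega$, we write $\bar f=\int_\Omega f\,dx$ and
$\Var f=\|f-\bar f\|_2^2$. The next lemma compares the relative entropy with the
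$L^1$ distance and with two variances. Its first inequality is of
Csisz\'ar--Kullback type.

\begin{lemma}\label{lem.S}
Let $f\in L^\infty(\Omega)$ have a positive essential infimum, and set
$S(f)=\log\bar f-\int_\Omega\log f\,dx$. Then
$$
  \frac{\|f-\bar f\|_1^2}{4\bar f^2}\le S(f)
  \le \frac{2e^{S(f)}}{\bar f}\Var\sqrt f+\frac14\Var(\log f).
$$
\end{lemma}

\begin{proof}
Let $r=f/\bar f$. Since $\log r\le2(\sqrt r-1)$, we have
$$
  S(f)=\int_\Omega(r-1-\log r)dx\ge\|\sqrt r-1\|_2^2.
$$
The first inequality now follows from
$\|r-1\|_1\le\|\sqrt r+1\|_2\|\sqrt r-1\|_2\le2\|\sqrt r-1\|_2$.

For the second one, let $v=(e^{S(f)}r)^{1/2}$. Then $\int_\Omega\log v\,dx=0$, so
$\bar v\ge1$ by Jensen's inequality. As
$e^{S(f)}=\int_\Omega v^2dx=\bar v^2+\Var v$, we obtain
$$
  S(f)=2\log\bar v+\log\bigg(1+\frac{\Var v}{\bar v^2}\bigg)\le2(\bar v-1)+\Var v.
$$
Furthermore, $v-1\le v\log v$ implies that
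$$
  2(\bar v-1)\le2\int_\Omega v\log v\,dx
  =2\int_\Omega(v-\bar v)\log v\,dx\le\Var v+\Var(\log v).
$$
Thus $S(f)\le2\Var v+\Var(\log v)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.time}]
By \eqref{3.mass} and \eqref{3.ent}, the relative entropy of the approximate solution
satisfies
$$
  \H_\eps(t):=\sum_{i=1}^n\pi_iS(u_i^\eps(t))=\int_\Omega h(u^\eps(t))dx-h(\bar u)
  \le \H^0:=\int_\Omega h(u^0)dx-h(\bar u).
$$
Every summand is nonnegative, so $S(u_i^\eps(t))\le\H^0/\pi_i$. Set
$$
  \gamma=\min_{i=1,\ldots,n}\min\bigg\{\frac{\kappa\bar u_i}{2\pi_i}e^{-\H^0/\pi_i},\,
  4a_{i0}\bigg\}>0.
$$
For $N=1$, inequality \eqref{2.gap} reads $\E_\eps(f)\ge\lambda_1^\eps\Var f$. Hence
Lemmas \ref{lem.ei} and \ref{lem.S} give
$$
  \frac{d\H_\eps}{dt}\le-\lambda_1^\eps\sum_{i=1}^n\Big(\kappa\Var\sqrt{u_i^\eps}
  +\pi_ia_{i0}\Var(\log u_i^\eps)\Big)\le-\gamma\lambda_1^\eps\H_\eps.
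$$
Therefore, $\H_\eps(t)\le\H^0e^{-\gamma\lambda_1^\eps t}$, and the first inequality of
Lemma \ref{lem.S} shows that
$$
  \|u_i^\eps(t)-\bar u_i\|_1
  \le2\bar u_i\big(\H^0/\pi_i\big)^{1/2}e^{-\gamma\lambda_1^\eps t/2}.
$$
For $t\notin Z$, we let $\eps\to0$ by means of \eqref{3.slice} and obtain the theorem
with $\mu=\gamma\lambda_1/2$. For $t\in Z$, there is nothing to prove.
\end{proof}


\begin{appendix}
\section{Auxiliary results}\label{sec.app}

The following properties of the Neumann Laplacian are classical; see, e.g.,
\cite[Chapters 1 and 2]{Dav89}. We need no information on how the kernel bound depends
on $s$.

\begin{proposition}[Neumann heat semigroup]\label{prop.heat}
Let $\Omega$ satisfy (A1) and have measure one.
\begin{itemize}
\item[(i)] The space $L^2(\Omega)$ has an orthonormal basis $(e_k)_{k\ge0}$ of Neumann
eigenfunctions of $-\Delta$, with $e_0=1$ and eigenvalues
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty$. A function $f\in L^2(\Omega)$
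belongs to $H^1(\Omega)$ if and only if $\sum_k\lambda_k(f,e_k)^2<\infty$, and this
sum then equals $\|\na f\|_2^2$.
\item[(ii)] For $s>0$, the operator $P_s$ determined by $P_se_k=e^{-s\lambda_k}e_k$
has the form
$$
  (P_sf)(x)=\int_\Omega K_s(x,y)f(y)dy,
$$
where $K_s\in L^\infty(\Omega\times\Omega)$ is symmetric and nonnegative and satisfies
$\int_\Omega K_s(x,y)dy=1$. In particular,
$e_k=e^{\lambda_k}P_1e_k\in L^\infty(\Omega)$.
\item[(iii)] With $P_0=I$, these integral operators form a strongly continuous
contraction semigroup on $L^p(\Omega)$ for every $1\le p<\infty$.
\end{itemize}
\end{proposition}

\end{appendix}


\end{document}
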